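\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\title{A Nonlinear Hale-Silkowski Theorem and Converse Lyapunov-Krasovskii Theorems for Delay-Robust Stability of Neutral Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Hale-Silkowski theorem on strong stability to nonlinear neutral systems in Hale's form with discrete delays. Both the difference operator and the right-hand side are only assumed to be locally Lipschitz. We prove that global asymptotic stability and input-to-state stability at rationally independent delays are automatically robust, in the semiglobal practical sense, to small changes of the delays. At arbitrary delays, robustness is equivalent to the stability of one auxiliary system with an additional phase variable, and to the existence of a Lyapunov-Krasovskii functional for that system. For globally Lipschitz systems the same holds for global exponential stability, with no semiglobal or practical restriction, and only finitely many resonances among the delays matter. Examples show that the semiglobal restriction is needed in general, and that input-to-state stability of the difference operator cannot replace strong stability.
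\end{abstract}

\section{Introduction}

Converse Lyapunov-Krasovskii theorems for the global stability of neutral systems in Hale's form were obtained in (Pepe \& Karafyllis, 2013), for a linear and strongly stable difference operator. That paper asks about nonlinear operators, and names input-to-state stability and incremental stability as possible substitutes for its hypothesis. Characterizations of input-to-state stability were later given in (Pepe, Karafyllis \& Jiang, 2017), in (Efimov \& Fridman, 2020) for Sobolev spaces, and in (Bachmann \& Mironchenko, 2026) for abstract systems. These results concern one fixed value of the delays.

The purpose of strong stability, however, is to protect against errors in the delays, since an arbitrarily small error can destabilize a neutral system (Melvin, 1974, Datko, Lagnese \& Polis, 1986). In the linear case the matter is settled by the Hale-Silkowski theorem (Silkowski, 1976, Avellar \& Hale, 1980, Theorem 6.1 in Chapter 9 of Hale \& Lunel, 1993). For the equation $x(t)=\sum_{j=1}^qA_jx(t-\Delta_j)$, it says that exponential stability at one rationally independent vector of delays, exponential stability near a given vector of delays, and exponential stability for all delays are each equivalent to
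\begin{equation}\label{HS}
\max_{\omega\in[0,1]^q}\ \rho\Big(\sum_{j=1}^qA_je^{2\pi\mathrm i\omega_j}\Big)<1,
\end{equation}
where $\rho$ is the spectral radius. The theorem has been extended to dependent delays (Michiels, Vyhl\'idal, Z\'itek, Nijmeijer \& Henrion, 2009), to switching coefficients (Chitour, Mazanti \& Sigalotti, 2016) and to distributed delays (Chitour, Gon\c calves Netto \& Mazanti, 2025), always for linear equations. Local stability of quasilinear hyperbolic systems is studied through difference equations in (Coron \& Nguyen, 2015). We know of no counterpart of the theorem for the global stability of nonlinear neutral systems. For such systems there is no spectrum to examine, and solutions do not depend continuously on the delays uniformly over bounded sets of initial states, even on short time intervals.

In this paper we provide this counterpart, with no stability hypothesis on the difference operator. We show that stability at rationally independent delays is always robust, and we characterize robustness at all other delays, both through an auxiliary system and through Lyapunov-Krasovskii functionals. We then show that an incremental property of the difference operator can take the place of strong stability, and that input-to-state stability cannot.

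The main idea is to compare a solution of the perturbed system with a solution of the nominal system that starts from a different, rapidly oscillating, initial state. Several tools are borrowed. The fast phase variable comes from averaging and nonlinear geometric optics (Joly, M\'etivier \& Rauch, 1993). The partition of the circle in Lemma \ref{tower} is a Rokhlin tower (Katznelson \& Weiss, 1972). Kronecker's theorem is already used in the linear theory. The functionals are built by a variant of the classical summation over levels (see Karafyllis \& Jiang, 2011).

\medskip\noindent
{\bf Notations.} $\R^+$ and $\Z^+$ are the nonnegative reals and integers, and $\T=\R/\Z$ carries the Lebesgue measure. The vectors $e_j$ form the canonical basis. The Euclidean, sum and maximum norms are $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$, and $\|\cdot\|$ is the (essential) supremum norm of a function. We write $\cC=C([-\Delta,0];\R^n)$, $x_t(s)=x(t+s)$ and $X_t(s,\theta)=X(t+s,\theta)$, for $s\in[-\Delta,0]$. The classes $\mathcal K_\infty$ and $\mathcal{KL}$ are the usual ones. Lipschitz constants of maps of several vector arguments refer to the sum of the norms of the arguments.

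A vector $r\in\R^p$ is \emph{rationally independent} if $k\cdot r\ne0$ for every nonzero $k\in\Z^p$. A point $\omega\in\T^p$ is \emph{generic} if $k\cdot\omega\neq0$ in $\T$ for every such $k$. By Kronecker's theorem, in the first case $\{\nu r:\nu\ge\nu_0\}$ is dense in $\T^p$ for every real $\nu_0$, and in the second case the positive integer multiples of $\omega$ are dense in $\T^p$.

\medskip\noindent
{\bf Acronyms.} We use NFDE (neutral functional differential equation), CTDE (continuous time difference equation), GAS (uniform global asymptotic stability), GES (global exponential stability) and ISS (input-to-state stability). The last three also serve as adjectives.

\section{NFDEs and a Hale-Silkowski Theorem for the ISS and 0-GES Properties}

Fix reals $0<h\le\Delta$, integers $1\le q\le m$ and vectors $k_1,\dots,k_m\in\Z^p$, and set $k_0=0$. The delays are $\Delta_j=k_j\cdot r$, where $r$ ranges over
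\[
\cR=\{r\in\R^p:\ 0\le k_j\cdot r\le\Delta\ \text{ for } 1\le j\le m,\quad k_j\cdot r\ge h\ \text{ for } 1\le j\le q\}.
\]
We assume that $\cR$ has nonempty interior. The main case is that of \emph{free delays}, where $p=m$, $k_j=e_j$ and $r=(\Delta_1,\dots,\Delta_m)$. Other choices describe delays that are tied by the structure of the system, as in (Michiels et al., 2009).

Write $x[t]=(x(t-\Delta_0),\dots,x(t-\Delta_m))$. We denote by $\Sigma_r$ the NFDE
\begin{equation}\label{sys}
\frac d{dt}\big(x(t)-g(x[t])\big)=f(x[t],u(t)),\qquad t\ge0,\qquad x_0=\phi\in\cC,
\end{equation}
where: $x(t)\in\R^n$; the input $u$, with values in $\R^{n_u}$, is measurable and essentially bounded; $f$ and $g$ are locally Lipschitz and vanish at zero; $g(\xi_0,\dots,\xi_m)$ depends only on $\xi_1,\dots,\xi_q$. The difference operator is $\cD x_t=x(t)-g(x[t])$.

\begin{definition}\label{d1}
The system $\Sigma_r$ is ISS if there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K_\infty$ such that all solutions exist on $\R^+$ and satisfy
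\begin{equation}\label{iss}
\|x_t\|\le\beta(\|\phi\|,t)+\gamma(\|u\|),\qquad t\ge0.
\end{equation}
It is 0-GAS if this holds for $u=0$. It is 0-GES if there are $M,\lambda>0$ such that, for $u=0$,
\begin{equation}\label{ges}
\|x_t\|\le Me^{-\lambda t}\|\phi\|,\qquad t\ge0.
\end{equation}
\end{definition}

\begin{definition}\label{d2}
The system $\Sigma_r$ is \emph{delay-robustly ISS} if there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K_\infty$ with the following property. For all $H,\epsilon>0$ there is $\delta>0$ such that, if $r'\in\cR$, $|r'-r|_\infty\le\delta$ and $\|\phi\|,\|u\|\le H$, then the solution of $\Sigma_{r'}$ exists on $\R^+$ and satisfies
\begin{equation}\label{riss}
\|x_t\|\le\beta(\|\phi\|,t)+\gamma(\|u\|)+\epsilon,\qquad t\ge0.
\end{equation}
It is \emph{delay-robustly 0-GES} if there are $M,\lambda,\delta>0$ such that (\ref{ges}) holds for $\Sigma_{r'}$ whenever $r'\in\cR$ and $|r'-r|_\infty\le\delta$.
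\end{definition}

The first notion is the customary semiglobal practical one (see Teel, Moreau \& Ne\v si\'c, 2003). When $f$ does not depend on $u$, ISS is 0-GAS, so every result on ISS below contains a result on 0-GAS.

We now introduce the system that plays the role of (\ref{HS}). For $\omega\in\T^p$ and a function $X$ of time and of a phase $\theta\in\T$, put
\[
X[t,\theta]=\big(X(t-k_j\cdot r,\ \theta-k_j\cdot\omega)\big)_{j=0}^m .
\]
The \emph{lifted system} $\Sigma_{r,\omega}$ is
\begin{equation}\label{lift}
X(t,\theta)-g(X[t,\theta])=y(t),\qquad
\dot y(t)=\int_\T f\big(X[t,\theta],U(t,\theta)\big)\,d\theta,\qquad X_0=\Phi .
\end{equation}
Notice that $y$ does not depend on $\theta$. Accordingly, the state space $\cC_{r,\omega}$ consists of the continuous maps $\Phi:[-\Delta,0]\times\T\to\R^n$ for which $\Phi(0,\theta)-g(\Phi[0,\theta])$ is a constant, denoted by $\cD\Phi$. The input $U$ is a bounded, piecewise continuous and right-continuous map from $\R^+$ to $C(\T;\R^{n_u})$.

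On an interval of length $h$ the term $g$ in (\ref{sys}) or (\ref{lift}) is a known function. Hence the contraction principle gives unique solutions, which continue as long as they stay bounded. Definition \ref{d1} applies to $\Sigma_{r,\omega}$, with $X,\Phi,U$ in place of $x,\phi,u$.

To see the connection with (\ref{HS}), let $f$ and $g=\sum_jA_j\xi_j$ be linear. The mean of $X$ then solves $\Sigma_r$, and its $\nu$-th Fourier coefficient, $\nu\ne0$, solves the CTDE with matrices $A_je^{-2\pi\mathrm i\nu k_j\cdot\omega}$. In the nonlinear case these modes interact.

Let $V:\cC_{r,\omega}\to\R^+$ be Lipschitz on bounded sets. For $\Phi\in\cC_{r,\omega}$ and $v\in C(\T;\R^{n_u})$, its derivative in Driver's form is
\[
D^+V(\Phi,v)=\limsup_{s\to0^+}\frac{V(Z_s)-V(\Phi)}s,
\]
where $Z$ extends $\Phi$ to $0<t<h$ by
\[
Z(t,\theta)=g(Z[t,\theta])+\cD\Phi+t\int_\T f(\Phi[0,\vartheta],v(\vartheta))\,d\vartheta .
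\]
If $U(0,\cdot)=v$, then $\|X_s-Z_s\|=o(s)$. Therefore $D^+V(X_t,U(t,\cdot))$ is the upper right Dini derivative of $t\mapsto V(X_t)$.

The following theorem is our main result.

\begin{theorem}\label{T1}
Let $r\in\cR$ and let $\omega$ be any generic point of $\T^p$. The following are equivalent:
\begin{itemize}
\item[i)] $\Sigma_r$ is delay-robustly ISS;
\item[ii)] $\Sigma_{r,\omega}$ is ISS;
\item[iii)] there are a functional $V:\cC_{r,\omega}\to\R^+$, Lipschitz on bounded sets, and $\alpha_1,\alpha_2,\alpha_3,\chi\in\mathcal K_\infty$ such that, for all $\Phi$ and $v$,
\[
\alpha_1(\|\Phi\|)\le V(\Phi)\le\alpha_2(\|\Phi\|),\qquad
\|\Phi\|\ge\chi(\|v\|)\ \Rightarrow\ D^+V(\Phi,v)\le-\alpha_3(\|\Phi\|).
\]
\end{itemize}
If $r$ is rationally independent, they are also equivalent to:
\begin{itemize}
\item[iv)] $\Sigma_r$ is ISS.
\end{itemize}
\end{theorem}

In the exponential case the conclusions are global.

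\begin{theorem}\label{T2}
Let $f,g$ be globally Lipschitz, let $r\in\cR$ and let $\omega$ be generic. The following are equivalent:
\begin{itemize}
\item[i)] $\Sigma_r$ is delay-robustly 0-GES;
\item[ii)] $\Sigma_{r,\omega}$ is 0-GES;
\item[iii)] there are a globally Lipschitz $V:\cC_{r,\omega}\to\R^+$ and $a_1,a_2,a_3>0$ such that, for all $\Phi$,
\[
a_1\|\Phi\|\le V(\Phi)\le a_2\|\Phi\|,\qquad D^+V(\Phi,0)\le-a_3V(\Phi);
\]
\item[iv)] there are $M',\lambda',\delta>0$ such that, for all $r'\in\cR$ with $|r'-r|_\infty\le\delta$, the solutions of $\Sigma_{r'}$ satisfy
\begin{equation}\label{eiss}
\|x_t\|\le M'\big(e^{-\lambda't}\|\phi\|+\|u\|\big),\qquad t\ge0.
\end{equation}
\end{itemize}
\end{theorem}

Rational independence cannot be checked on measured delays. The next theorem shows that it is enough to exclude finitely many relations.

\begin{theorem}\label{T3}
For all $L,M>0$ and $\lambda>\lambda'>0$ there are $K,\delta,M'>0$ with the following property. Let $f,g$ have Lipschitz constant $L$, let $\Sigma_r$ satisfy (\ref{ges}), and let
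\[
k\cdot r\neq0\qquad\text{for all }k\in\Z^p\text{ with }0<|k|_\infty\le K .
\]
Then (\ref{eiss}) holds for $\Sigma_{r'}$ whenever $r'\in\cR$ and $|r'-r|_\infty\le\delta$.
\end{theorem}

The margin $\delta$ does not depend on $r$, and in particular not on how close $r$ is to a resonance. We record two consequences. The first says that stability can be lost only by breaking an integer relation among the delays.

\begin{corollary}\label{C1}
Take any nominal delays in $[0,\Delta)$, with $\Delta_j>h$ for $1\le j\le q$. If the system is ISS, or is globally Lipschitz and 0-GES, then it is delay-robustly so with respect to the perturbations that preserve every relation $\sum_jn_j\Delta_j=0$, $n_j\in\Z$, satisfied by the nominal delays.
\end{corollary}

\begin{corollary}\label{C2}
Let $r$ be rationally independent, and let $\Sigma_r$ be 0-GAS and locally exponentially stable. Then for every $H>0$ there are $M,\lambda,\delta>0$ such that (\ref{ges}) holds for $\Sigma_{r'}$ whenever $r'\in\cR$, $|r'-r|_\infty\le\delta$, $u=0$ and $\|\phi\|\le H$.
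\end{corollary}

\section{A Link between Delay Robustness and the Difference Operator}

In this section the delays are free. For linear systems, robustness is decided by a condition on the difference operator that does not involve the delays. We examine what remains of this fact.

An \emph{array of order $N$} is a family of vectors $\xi(k)\in\R^n$, indexed by $k\in(\Z^+)^q$ with $|k|_1\le N$. Its \emph{residual} is the family
\[
\xi(k)-g\big(\xi(k+e_1),\dots,\xi(k+e_q)\big),\qquad |k|_1<N,
\]
where only the effective arguments of $g$ are shown.

\begin{definition}
The map $g$ is \emph{contractive} if, for some $N\geq1$, every array of order $N$ with zero residual satisfies $|\xi(0)|\le\frac12\max_{|k|_1=N}|\xi(k)|$. It is \emph{incrementally contractive} if, for some $N\geq1$, any two arrays of order $N$ with the same residual satisfy $|\xi(0)-\xi'(0)|\le\frac12\max_{|k|_1=N}|\xi(k)-\xi'(k)|$.
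\end{definition}

If $g$ is globally Lipschitz and contractive, then the CTDE $x(t)=g(x[t])$ is exponentially stable for all positive delays, as one sees by taking $\xi(k)=x(t-\sum_jk^{(j)}\Delta_j)$, where $k^{(j)}$ are the components of $k$.

\begin{theorem}\label{T4}
Let $f,g$ be globally Lipschitz.
\begin{itemize}
\item[a)] If $\Sigma_r$ is delay-robustly 0-GES, then $g$ is contractive. In particular, $g$ is contractive as soon as $\Sigma_r$ is 0-GES for one rationally independent $r$.
\item[b)] If $\Sigma_r$ is 0-GES and $g$ is incrementally contractive, then $\Sigma_r$ is delay-robustly 0-GES.
\item[c)] If $g$ is linear, each of the two contraction properties is equivalent to (\ref{HS}).
\end{itemize}
\end{theorem}

Thus, for linear $g$ and globally Lipschitz $f$, the strong stability assumed in (Pepe \& Karafyllis, 2013) is exactly what makes 0-GES robust. Two other features of the linear theory do not carry over.

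\begin{theorem}\label{T5}
\begin{itemize}
\item[a)] There is a globally Lipschitz system, with $q=1$, $m=2$ and $\Delta_1=1$, which is 0-GES for $\Delta_2=0$ and has an exponentially growing solution for every $\Delta_2\in(0,\frac12]$. Its map $g$ is contractive, and the CTDE $x(t)=g(x[t])+y(t)$ is ISS with respect to $y$, with linear gain, for every $\Delta_1>0$.
\item[b)] There is a system with $f,g$ of class $C^\infty$ and $q=m=2$ which is 0-GAS when $\Delta_1/\Delta_2$ is irrational, and has unbounded solutions when $\Delta_1/\Delta_2$ is rational.
\end{itemize}
\end{theorem}

By a), ISS of the difference operator does not make stability robust, even to a delay that appears only in the right-hand side. By b), the dependence of $\delta$ on $H$ in Theorem \ref{T1} and Corollary \ref{C2} cannot be removed.

\section{Proofs}

\subsection{Three Lemmas}

In this subsection $f$ and $g$ have global Lipschitz constant $L$. The letter $c$ denotes constants that depend only on $L$, on the horizon $T$ and on the fixed data $h,\Delta,p,q,m,k_j$.

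\begin{lemma}\label{gron}
Let $r\in\cR$ and $\sigma\ge0$. Let $E:[-\Delta,T]\to\R^+$ and $E_0:[0,T]\to\R^+$ be continuous, with $E\le\sigma$ on $[-\Delta,0]$ and, for $t\in[0,T]$,
\[
E(t)\le E_0(t)+L\sum_{j=1}^qE(t-\Delta_j)+\sigma,\qquad
E_0(t)\le L\sum_{j=0}^m\int_0^tE(s-\Delta_j)\,ds+\sigma .
\]
Then $E\le c\sigma$ and $E_0\le c\sigma$.
\end{lemma}

\begin{IEEEproof}
Choose $\mu>0$ with $qLe^{-\mu h}+(m+1)L/\mu\le\frac12$, and let $W=\max_{[0,T]}e^{-\mu t}E(t)$. Since $E(t-\Delta_j)\le\sigma+We^{\mu(t-\Delta_j)}$, the two inequalities give $E(t)\le c\sigma+\frac12We^{\mu t}$. Hence $W\le2c\sigma$, and both bounds follow.
\end{IEEEproof}

For two solutions of $\Sigma_{r,\omega}$, Lemma \ref{gron} with $E=\max_\theta|X-\tilde X|$ and $E_0=|y-\tilde y|$ gives
\begin{equation}\label{lip}
\|X_t-\tilde X_t\|\le c\Big(\|\Phi-\tilde\Phi\|+\int_0^T\|U(s,\cdot)-\tilde U(s,\cdot)\|\,ds\Big),\qquad t\in[0,T].
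\end{equation}
The same estimate holds for $\Sigma_r$. In particular, all solutions exist on $\R^+$.

The next lemma transfers estimates from the original system to the lifted one.

\begin{lemma}\label{aver}
Let $r^i\to r$ in $\cR$, and let the reals $\nu_i\to+\infty$ satisfy $\nu_ir^i\to\omega$ in $\T^p$. For every solution $X$ of $\Sigma_{r,\omega}$ and every $T\ge0$ there are solutions $x^i$ of $\Sigma_{r^i}$ such that
\[
\|\phi^i\|\le\|\Phi\|,\qquad\|u^i\|\le\|U\|,\qquad\|X_T\|\le\liminf_{i\to\infty}\|x^i_T\| .
\]
\end{lemma}

\begin{IEEEproof}
Choose $t^*\in[T-\Delta,T]$ and $\theta^*$ with $|X(t^*,\theta^*)|=\|X_T\|$. Set
\[
\theta_i(t)=\theta^*+\nu_i(t-t^*),\qquad z^i(t)=X(t,\theta_i(t)),\qquad u^i(t)=U(t,\theta_i(t)),\qquad\phi^i=z^i_0 .
\]
Form $z^i[t]$ with the delays of $\Sigma_{r^i}$. Its $j$-th component is $X(t-k_j\cdot r^i,\theta_i(t)-k_j\cdot\nu_ir^i)$. By uniform continuity, $z^i[t]=X[t,\theta_i(t)]+o(1)$, where $o(1)$ is uniform in $t\in[0,T]$. Hence
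\[
z^i(t)-g(z^i[t])=y(t)+o(1).
\]
The function $F(s,\theta)=f(X[s,\theta],U(s,\theta))$ is piecewise continuous in $s$ with values in $C(\T;\R^n)$. Splitting $[0,t]$ into periods of length $1/\nu_i$, we get
\[
\int_0^tf(z^i[s],u^i(s))\,ds=\int_0^t\!\int_\T F(s,\theta)\,d\theta\,ds+o(1)=y(t)-y(0)+o(1).
\]
So Lemma \ref{gron} applies to $E=|x^i-z^i|$ and $E_0(t)=|x^i(t)-g(x^i[t])-y(t)|$, with $\sigma=o(1)$. Thus $x^i(t^*)\to X(t^*,\theta^*)$.
\end{IEEEproof}

The main step is the transfer in the opposite direction, with a change of the delays. Define
\begin{equation}\label{kappa}
\bar g(s)=\max\{|g(\xi)|:\ |\xi_j|\le s\ \text{for all } j\},\qquad\kappa_1(s)=3s+2\bar g(s),\qquad\kappa=\kappa_1\circ\kappa_1 .
\end{equation}

\begin{lemma}\label{tower}
For all $T>0$ and $\epsilon\in(0,1]$ there are $\delta>0$ and a nonempty open set $O\subset\T^p$, depending on $f,g$ only through $L$, with the following property. Let $r,r'\in\cR$ satisfy $|r'-r|_\infty\le\delta$, and let $\nu\omega\in O$ for some positive integer $\nu$. Let $x$ be a solution of $\Sigma_{r'}$ with continuous input $u$, and put $S=\|\phi\|+\|u\|$. Then there are $\tau\in[0,\epsilon]$ and a solution $X$ of $\Sigma_{r,\omega}$, with $\|U\|\le\|u\|$, such that
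\begin{align}
\max\{\|\Phi\|,\|x_t\|\}&\le\kappa(\|\phi\|+\epsilon S),&&t\in[0,\tau],\label{t1}\\
\|x_{t+\tau}\|&\le\|X_t\|+\epsilon S,&&t\in[0,T].\label{t2}
\end{align}
\end{lemma}

\begin{IEEEproof}
If $X$ solves $\Sigma_{r,\nu\omega}$ with input $U$, then $X(t,\nu\theta)$ solves $\Sigma_{r,\omega}$ with input $U(t,\nu\theta)$, and all norms are unchanged. So we may assume $\omega\in O$. Let $N$ be a large integer, on which the constants $c$ will not depend, and set $\delta=N^{-2}$.

\emph{Step 1: a small time shift that absorbs the change of the delays.}
Let $\omega^*=(N^{-1},\dots,N^{-p})$ and $Q=\{0,\dots,N-1\}^p$. Let $O$ be the open ball, for $|\cdot|_\infty$, with center $\omega^*$ and radius $N^{-p-2}/(2p)$. The points $\ell\cdot\omega^*$, $\ell\in Q$, are the $N^p$ distinct multiples of $N^{-p}$ in $\T$. Each $\ell\cdot\omega$ is at distance less than $N^{-p-1}/2$ from $\ell\cdot\omega^*$. Hence the closed arcs
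\[
I_\ell=\ell\cdot\omega+[0,(1-1/N)N^{-p}],\qquad\ell\in Q,
\]
are pairwise disjoint.

Let $G$ be the union of those $I_\ell$ for which $\ell-k_j\in Q$ for all $j$. With $\bar k=\max_j|k_j|_\infty$, there are at least $(N-2\bar k)^p$ such arcs. So $\T\setminus G$ has measure at most $c/N$.

Put $\eta=p/N$, and take $N$ so large that $2\eta\le\min\{h,\epsilon\}$. Define
\[
\psi(\theta)=\eta+\ell\cdot(r'-r),\qquad\theta\in I_\ell,
\]
and interpolate linearly between the arcs. Then $\psi:\T\to[0,2\eta]$ is continuous. If $\theta\in I_\ell\subset G$, then $\theta-k_j\cdot\omega\in I_{\ell-k_j}$. Therefore
\begin{equation}\label{cob}
\psi(\theta-k_j\cdot\omega)-k_j\cdot r=\psi(\theta)-k_j\cdot r',\qquad\theta\in G,\quad j=0,\dots,m .
\end{equation}

\emph{Step 2: an approximate solution of the lifted system.}
Let $w(t)=x(t)-g(x[t])$, with the delays of $\Sigma_{r'}$. By (\ref{lip}), on $[0,T+1]$ we have $|x|\le cS$, $|w|\le cS$ and $|\dot w|\le cS$. Set
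\[
Z(t,\theta)=x(t+\psi(\theta)),\qquad U(t,\theta)=u(t+\psi(\theta)),\qquad Y(t)=\int_\T w(t+\psi(\theta))\,d\theta,
\]
and form $Z[t,\theta]$ with $r$ and $\omega$. By (\ref{cob}), $Z[t,\theta]=x[t+\psi(\theta)]$ for $\theta\in G$. Consider, for $t\in[0,T]$, the defect
\[
d(t,\theta)=Y(t)+g(Z[t,\theta])-Z(t,\theta).
\]
On $G$ it equals $Y(t)-w(t+\psi(\theta))$, and everywhere $|d|\le cS$. Hence
\begin{equation}\label{def1}
|d(t,\theta)|\le\frac{cS}N\quad\text{for }\theta\in G,\qquad\int_\T|d(t,\theta)|\,d\theta\le\frac{cS}N .
\end{equation}
Moreover $\dot Y(t)=\int_\T f(x[t+\psi(\theta)],U(t,\theta))\,d\theta$, so that
\begin{equation}\label{def2}
\Big|\dot Y(t)-\int_\T f(Z[t,\theta],U(t,\theta))\,d\theta\Big|\le\frac{cS}N .
\end{equation}

\emph{Step 3: an exact solution.}
Define
\[
\Phi(s,\theta)=Z(s,\theta)+\max\{0,1+s/h\}\,d(0,\theta).
\]
Since $\Phi=Z$ for $s\le-h$, we have $g(\Phi[0,\theta])=g(Z[0,\theta])$. Thus $\Phi\in\cC_{r,\omega}$ and $\cD\Phi=Y(0)$. Let $(X,y)$ be the solution of (\ref{lift}) with data $\Phi$ and $U$.

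For $t\in[0,2\eta]$,
\[
|w(t)|\le\|\phi\|+\bar g(\|\phi\|)+cS/N,\qquad|x(t)|\le|w(t)|+\bar g(\|\phi\|).
\]
For large $N$, both quantities are at most $a=\kappa_1(\|\phi\|+\epsilon S)$. Then $|d(0,\theta)|\le2a+\bar g(a)$ and $\|\Phi\|\le\kappa_1(a)$. This proves (\ref{t1}) for any $\tau\le2\eta$.

\emph{Step 4: the error, first in the mean and then at one phase.}
Let $P=|X-Z|$ and $E_0=|y-Y|$. Then $P(t,\theta)\le|d(0,\theta)|$ for $t\le0$, and for $t\in[0,T]$
\begin{equation}\label{rec}
P(t,\theta)\le E_0(t)+L\sum_{j=1}^qP(t-k_j\cdot r,\theta-k_j\cdot\omega)+|d(t,\theta)| .
\end{equation}
Integrate (\ref{rec}) over $\T$, and use (\ref{def1}) and (\ref{def2}). Lemma \ref{gron} applies to $E=\int_\T P\,d\theta$, and gives $E_0\le cS/N$.

Now take $\theta^*\in I_{\ell^*}$, where all components of $\ell^*$ equal $\lfloor N/2\rfloor$. Starting from $(t,\theta^*)$, substitute (\ref{rec}) into itself until only nonpositive times remain. This takes at most $J=\lfloor T/h\rfloor+1$ steps. Every phase that is met lies in an arc $I_\ell$ with $|\ell-\ell^*|_\infty\le\bar kJ$, and hence in $G$ if $N$ is large. So $P(t,\theta^*)\le cS/N$ on $[-\Delta,T]$. With $\tau=\psi(\theta^*)$, this reads
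\[
|x(t+\tau)-X(t,\theta^*)|\le cS/N,\qquad t\in[-\Delta,T],
\]
which gives (\ref{t2}) for large $N$. All conditions imposed on $N$ involve only $\epsilon$, $T$, $L$ and the fixed data.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{T1}}

To \emph{truncate at radius $R$} means to compose each vector argument of $f$ and $g$ with the projection on the closed ball of radius $R$. The truncated maps are globally Lipschitz, and $\bar g$ does not increase. Hence Lemma \ref{tower} holds for them with the function $\kappa$ of the original $g$. A solution that stays in the ball, with its input, solves both the original and the truncated system.

\emph{i) $\Rightarrow$ ii), and iv) $\Rightarrow$ ii).}
The convex set $\cR$ contains open cubes arbitrarily close to $r$, and every sufficiently large multiple of a cube contains a representative of $\omega$. So there are $r^i\to r$ in $\cR$ and $\nu_i\to+\infty$ with $\nu_ir^i\to\omega$. In case iv), Kronecker's theorem allows us to take $r^i=r$.

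Let $\|\Phi\|,\|U\|\le H$, and truncate at $R=H+\beta(H,0)+\gamma(H)+1$. Fix $\epsilon\in(0,1]$. For large $i$, the solutions of $\Sigma_{r^i}$ with data bounded by $H$ satisfy (\ref{riss}), so the truncation does not affect them. By Lemma \ref{aver}, the solution of the truncated lifted system satisfies
\[
\|X_t\|\le\beta(\|\Phi\|,t)+\gamma(\|U\|)+\epsilon .
\]
Let $\epsilon\to0$. The solution stays in the ball, so it solves $\Sigma_{r,\omega}$, and ii) follows.

\emph{ii) $\Rightarrow$ i).}
Let $\beta,\gamma$ be the ISS bounds of $\Sigma_{r,\omega}$. Necessarily $\beta(s,0)\ge s$. Put
\[
\beta_1(s,t)=\beta(\kappa(s),\max\{t-1,0\}).
\]
We claim that for all $H,T>0$ and $\epsilon'\in(0,\frac12]$ there is $\delta>0$ such that, if $|r'-r|_\infty\le\delta$ and $\|\phi\|,\|u\|\le H$, the solution of $\Sigma_{r'}$ exists on $[0,T]$ and satisfies
\begin{equation}\label{fin}
\|x_t\|\le\beta_1(\|\phi\|,t)+\gamma(\|u\|)+\epsilon',\qquad t\in[0,T].
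\end{equation}
Truncate at $R=\beta_1(H+1,0)+\gamma(H)+1$. Since (\ref{fin}) keeps $x$ in the ball, it suffices to prove it for the truncated system. By (\ref{lip}) and approximation in $L^1(0,T)$, we may assume that $u$ is continuous. Choose $\epsilon\in(0,1]$ such that $2H\epsilon\le\epsilon'/2$ and
\[
\beta_1(s+2H\epsilon,t)\le\beta_1(s,t)+\epsilon'/2,\qquad s\in[0,H],\quad t\in[0,T].
\]
As $\omega$ is generic, one of its multiples lies in $O$, and Lemma \ref{tower} applies. It provides a solution $X$ of the truncated lifted system, with $\|\Phi\|\le\kappa(H+1)$ and $\|U\|\le H$. The solution of the original lifted system with these data stays in the ball. Hence it equals $X$, and $X$ satisfies the ISS estimate. Now (\ref{fin}) follows from (\ref{t1}) for $t\le\tau$, and from (\ref{t1}) and (\ref{t2}) for $t\ge\tau$.

Next, let $H,\epsilon>0$ be given, and put $H'=\max\{H,\gamma(H)+1\}$. Choose $\epsilon'\le\frac12$ with $\beta_1(4\epsilon',0)+\epsilon'\le\epsilon$, and then $T$ with $\beta_1(H',T)\le\epsilon'$. Take $\delta$ from the claim, applied to $H',T,\epsilon'$. If $\|\phi\|,\|u\|\le H$, induction gives $\|x_{iT}\|\le\gamma(\|u\|)+2\epsilon'\le H'$ for all integers $i\ge1$. Hence, for $t\ge T$,
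\[
\|x_t\|\le\beta_1(\gamma(\|u\|)+2\epsilon',0)+\gamma(\|u\|)+\epsilon'\le\beta_1(2\gamma(\|u\|),0)+\gamma(\|u\|)+\epsilon .
\]
Together with (\ref{fin}), this proves (\ref{riss}) with $\beta_1$ and the gain $\beta_1(2\gamma(\cdot),0)+\gamma(\cdot)$. Neither depends on $H$ or $\epsilon$.

\emph{i) $\Rightarrow$ iv).} Take $r'=r$ and let $\epsilon\to0$.

\emph{iii) $\Rightarrow$ ii).}
The function $t\mapsto V(X_t)$ is continuous. Its upper right Dini derivative is at most $-\alpha_3(\alpha_2^{-1}(V(X_t)))$ whenever $V(X_t)\ge\alpha_2(\chi(\|U\|))$. The comparison principle gives $\tilde\beta\in\mathcal{KL}$, independent of the solution, with
\[
V(X_t)\le\max\{\tilde\beta(V(\Phi),t),\ \alpha_2(\chi(\|U\|))\}.
\]
The bounds on $V$ then yield global existence and ISS.

\emph{ii) $\Rightarrow$ iii).}
Let $a$ range over the levels $2^i$, $i\in\Z$. Choose $T_a\ge1$ with $\beta(4a,T_a)\le a/2$, put $\mu_a=3\beta(4a,0)$, and define
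\[
W_a(\Phi)=\sup\big\{e^{t/T_a}\max\{\|X_t\|-a,0\}:\ t\ge0,\ \gamma(\|U\|)\le a/2\big\},\qquad V_a=\min\{W_a,\mu_a\}.
\]
The ISS estimate and the choice $t=0$ give the following three facts:
\begin{itemize}
\item $V_a(\Phi)=0$ if $\beta(\|\Phi\|,0)\le a/2$;
\item $V_a(\Phi)=\mu_a$ if $\|\Phi\|\ge a+\mu_a$;
\item $a\le W_a(\Phi)<\mu_a$ if $2a\le\|\Phi\|<4a$.
\end{itemize}
Concatenation of inputs gives
\begin{equation}\label{dec}
W_a(X_t)\le e^{-t/T_a}W_a(\Phi)\qquad\text{if }\gamma(\|U\|)\le a/2 .
\end{equation}
When $\Phi$ ranges over a bounded set, only a bounded interval of times contributes to the supremum, and the solutions stay in a fixed ball. By truncation and (\ref{lip}), $W_a$ is Lipschitz on bounded sets. Since $V_a$ is bounded, and constant outside a ball, it has a global Lipschitz constant $L_a$.

Set $V=\sum_ac_aV_a$, where $c_a=a/(1+L_a)$ for $a<1$ and $c_a=T_a$ for $a\ge1$. On a bounded set only finitely many terms with $a\ge1$ are nonzero. So $V$ is Lipschitz on bounded sets and $V(0)=0$, which provides $\alpha_2$. Let
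\[
\chi(s)=2\gamma(s)+3\beta(8\gamma(s),0).
\]
Suppose that $\Phi\neq0$ and $\|\Phi\|\ge\chi(\|v\|)$, and apply the input $U(t,\cdot)=v$. If $a<2\gamma(\|v\|)$, then $\|\Phi\|\ge a+\mu_a$, so $V_a(\Phi)$ is the maximum of $V_a$. For the other levels (\ref{dec}) holds. Thus $V_a(X_t)\le V_a(\Phi)$ for every $a$.

The level with $2a\le\|\Phi\|<4a$ is of the second kind, because $\chi\ge24\gamma$. For this level, (\ref{dec}) and the third fact give
\[
D^+V(\Phi,v)\le-c_aa/T_a,\qquad V(\Phi)\ge c_aa\ge c_aa/T_a .
\]
The last inequalities, on $V(\Phi)$, hold for every $\Phi\ne0$. As a function of $\|\Phi\|$, the quantity $c_aa/T_a$ is a positive step function which tends to infinity. It dominates a function of class $\mathcal K_\infty$, which we take as $\alpha_1=\alpha_3$. The case $\Phi=0$, $v=0$ is trivial. \hfill$\blacksquare$

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}, and of the Corollaries}

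\emph{Theorem \ref{T2}.}
The implication iv) $\Rightarrow$ i) is obvious. The implication i) $\Rightarrow$ ii) follows from Lemma \ref{aver}, with the sequences used above, and iii) $\Rightarrow$ ii) follows from the comparison principle.

Assume ii), with constants $M,\lambda$. Let $V(\Phi)=\sup_{t\ge0}e^{\lambda t/2}\|X_t\|$, where $U=0$. Only the times with $Me^{-\lambda t/2}\ge1$ matter, so $V$ is globally Lipschitz by (\ref{lip}). Moreover $\|\Phi\|\le V(\Phi)\le M\|\Phi\|$ and $V(X_t)\le e^{-\lambda t/2}V(\Phi)$. This proves iii).

To prove iv), fix $\lambda'\in(0,\lambda)$ and note that $\kappa(s)\le\kappa_Ls$, with $\kappa_L=(3+2qL)^2$. Choose $T\ge1$ and $\epsilon$ such that
\begin{equation}\label{choice}
2\kappa_LMe^{-\lambda(T-1)}\le\epsilon=\tfrac12e^{-\lambda'T},
\end{equation}
and take $\delta$ and $O$ from Lemma \ref{tower}. For $u=0$, (\ref{t1}) and (\ref{t2}) show that the solutions of $\Sigma_{r'}$ satisfy $\|x_T\|\le e^{-\lambda'T}\|\phi\|$. For a general input, (\ref{lip}) then gives
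\[
\|x_T\|\le e^{-\lambda'T}\|\phi\|+c\|u\|,\qquad\|x_t\|\le c(\|\phi\|+\|u\|),\quad t\in[0,T].
\]
Iteration yields (\ref{eiss}). \hfill$\blacksquare$

\emph{Theorem \ref{T3}.}
The objects $\delta$, $O$ and $M'$ just obtained depend only on $L,M,\lambda,\lambda'$ and the fixed data. The only property of $\omega$ that was used is that one of its multiples lies in $O$. So it suffices to find $\omega\in O$ such that $\Sigma_{r,\omega}$ is 0-GES with constants $M,\lambda$.

By the Weierstrass theorem, there is a real trigonometric polynomial $P$ on $\T^p$ which has positive mean and is negative outside a compact set $O'\subset O$. Let $K$ bound $|k|_\infty$ over its frequencies $k$. By the hypothesis on $r$, the average of $P(\nu r)$ over $\nu\in[0,\nu_0]$ tends to the mean of $P$ as $\nu_0\to\infty$. Hence $\nu r\in O'$ for arbitrarily large $\nu$. By compactness, $\nu_ir\to\omega\in O'$ for some $\nu_i\to+\infty$. Lemma \ref{aver}, with $r^i=r$, completes the proof. \hfill$\blacksquare$

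\emph{Corollary \ref{C1}.}
Let $r_1,\dots,r_p$ be a basis of the additive group generated by the nominal delays, and write $\Delta_j=k_j\cdot r$. Then $r$ is rationally independent and interior to $\cR$, and the $k_j$ span $\R^p$. The delay vectors that satisfy all the nominal integer relations are exactly the vectors $(k_j\cdot r')_j$, and $r'$ depends continuously on them. Apply Theorems \ref{T1} and \ref{T3}. \hfill$\blacksquare$

\emph{Corollary \ref{C2}.}
Since $g$ is locally Lipschitz, $\kappa(s)\le\kappa_Hs$ on $[0,2H]$ for some $\kappa_H$. The hypotheses give $M_1\ge1$ and $\lambda_1>0$ such that $\Sigma_r$ satisfies (\ref{ges}) with these constants for $\|\phi\|\le2\kappa_HH$. Truncate at $R=(2\kappa_HM_1e^{\lambda_1}+1)H$. By Lemma \ref{aver} and Kronecker's theorem, every truncated lifted system at $r$ satisfies the same estimate for $\|\Phi\|\le2\kappa_HH$. Lemma \ref{tower} then gives, for $r'$ near $r$ and $\|\phi\|\le H$,
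\[
\|x_t\|\le\big(2\kappa_HM_1e^{-\lambda_1(t-1)}+\epsilon\big)\|\phi\|,\qquad t\in[0,T].
\]
These solutions are not affected by the truncation. Choose $T$ and $\epsilon$ so that the factor is at most $\frac12$ at $t=T$, and iterate. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{T4}}

We regard $(\Z^+)^q$ as a subset of $\Z^p$, fix a generic $\omega$, and take $U=0$.

\emph{a)} By Theorem \ref{T2}, $\Sigma_{r,\omega}$ is 0-GES, with constants $M,\lambda$. Let $\xi$ be an array of order $N\ge2$ with zero residual. Choose $t\in((N-2)h,(N-1)h)$ such that none of the numbers $t-k\cdot r$, $|k|_1\le N$, equals $0$ or any $-\Delta_j$. Let $\Omega$ be the set of indices with $t-k\cdot r\in[-\Delta,0)$. Then $0\notin\Omega$, and the phases $-k\cdot\omega$ are distinct.

Given $\sigma>0$, use small bumps to construct a continuous $\Phi$ such that
\[
\Phi(t-k\cdot r,-k\cdot\omega)=\xi(k)\quad\text{for }k\in\Omega,\qquad\|\Phi\|\le\max_{k\ne0}|\xi(k)|,\qquad\max_s\int_\T|\Phi(s,\theta)|\,d\theta\le\sigma,
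\]
and such that $\Phi$ vanishes at $s=0$ and at each $s=-\Delta_j$. Then $\Phi\in\cC_{r,\omega}$ and $\cD\Phi=0$. Lemma \ref{gron}, with $E=\int_\T|X|\,d\theta$ and $E_0=|y|$, gives $|y|\le c\sigma$ on $[0,t]$.

The indices with $t-k\cdot r\ge0$ satisfy $|k|_1<N$. At these indices the values $X(t-k\cdot r,-k\cdot\omega)$ obey the same recursion as $\xi$, up to the term $y$. Hence $X(t,0)\to\xi(0)$ as $\sigma\to0$, and
\[
|\xi(0)|\le Me^{-\lambda(N-2)h}\max_{k\neq0}|\xi(k)| .
\]
Let $\Gamma_N$ be the least constant such that $|\xi(0)|\le\Gamma_N\max_{|k|_1=N}|\xi(k)|$ for all arrays of order $N$ with zero residual. It is finite because $g$ is globally Lipschitz, and $\Gamma_0=1$. Applying this definition to subarrays, we obtain
\[
\Gamma_N\le Me^{-\lambda(N-2)h}\max_{N'<N}\Gamma_{N'} .
\]
So the sequence $\Gamma_N$ is bounded, and therefore tends to zero. The last assertion of a) follows from Theorem \ref{T3}.

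\emph{b)} By Theorem \ref{T2}, it suffices to show that $\Sigma_{r,\omega}$ is 0-GES. Let
\[
\zeta(t)=\max_{\theta,\theta'}|X(t,\theta)-X(t,\theta')| .
\]
For $t\ge N\Delta$, the arrays $X(t-k\cdot r,\theta-k\cdot\omega)$ and $X(t-k\cdot r,\theta'-k\cdot\omega)$ have the same residual, namely $y(t-k\cdot r)$. Hence $\zeta(t)\le\frac12\max_{[t-N\Delta,\,t-Nh]}\zeta$. With (\ref{lip}) on $[0,N\Delta]$, this gives $\zeta(t)\le C2^{-t/(N\Delta)}\|\Phi\|$ for some constant $C$.

The function $z(t)=X(t,0)$ satisfies
\[
z(t)-g(z[t])=y(t)+d_1(t),\qquad\dot y(t)=f(z[t],0)+d_2(t),
\]
with $|d_1(t)|,|d_2(t)|\le c\max_{[t-\Delta,t]}\zeta$. Choose $T$ with $Me^{-\lambda T}\le\frac12$, where $M,\lambda$ are the constants of $\Sigma_r$. On $[iT,(i+1)T]$, compare $z$ with the solution of $\Sigma_r$ that starts from $z_{iT}$. Lemma \ref{gron} gives
\[
\|z_{(i+1)T}\|\le\tfrac12\|z_{iT}\|+c\sup_{s\ge iT-\Delta}\zeta(s).
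\]
Thus $\|z_{iT}\|$, and with it $\|X_{iT}\|$, is bounded by $\|\Phi\|$ times an exponentially decaying sequence. The intermediate times are covered by (\ref{lip}).

\emph{c)} By linearity the two properties coincide. Write $(\sum_jz_jA_j)^N=\sum_{|k|_1=N}B_kz^k$, and let $\Gamma'_N$ be the maximum of the norm of this matrix for $|z_1|=\dots=|z_q|=1$. An array with zero residual satisfies $\xi(0)=\sum_kB_k\xi(k)$. Hence $\Gamma_N$ lies between $\max_k|B_k|$ and $(N+1)^q\max_k|B_k|$, and so does $\Gamma'_N$ by Cauchy's formula. Since $\Gamma_N$ is submultiplicative, $g$ is contractive if and only if $\Gamma_N$ decays exponentially, that is, if and only if $\Gamma'_N$ does. By compactness of the torus, this is equivalent to (\ref{HS}). \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{T5}}

\emph{a)} Let $x=(v,w)\in\R\times\mathbb C$. Let $\Pi(v,w)$ be the projection of $2w$ on the closed disk of radius $|v|$ centered at zero. This map is globally Lipschitz. Consider
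\begin{align*}
\dot v(t)&=-v(t)+\tfrac32|w(t)-w(t-\Delta_2)|,\\
\frac d{dt}\big(w(t)-\Pi(v(t-1),w(t-1))\big)&=-\big(w(t)-\Pi(v(t-1),w(t-1))\big).
\end{align*}
Here $g=(0,\Pi)$ and $g\circ g=0$, so $g$ is contractive. The bound $|\Pi(v,w)|\le|v|$ shows that the CTDE is ISS with linear gain, and that the system is 0-GES for $\Delta_2=0$.

For $\Delta_2\in(0,\frac12]$, choose an integer $\nu$ with $\nu\Delta_2\in[\frac14,\frac34]$, and try
\[
v(t)=e^{\lambda t},\qquad w(t)=e^{\lambda(t-1)}e^{2\pi\mathrm i\nu t},\qquad0\le\lambda\le\ln2 .
\]
Then $\Pi(v(t-1),w(t-1))=w(t)$, so the second equation holds. The first one becomes
\[
\lambda=-1+\tfrac32e^{-\lambda}\big|1-e^{-\lambda\Delta_2}e^{-2\pi\mathrm i\nu\Delta_2}\big| .
\]
The modulus lies in $[1,2]$. So the right-hand side exceeds $\frac15$ at $\lambda=\frac15$, and is at most $\frac12<\ln2$ at $\lambda=\ln2$. Hence there is a root in $(\frac15,\ln2)$.

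\emph{b)} The system runs two counters, one along each delay, and increases its amplitude when they finish at the same time.

A \emph{label} is a quadruple of integers $(a,b,j,i)$ with $a,b,j\ge1$ and $i\ge0$. We call $j$ its stage. Enumerate the labels, and identify the $\nu$-th one with the point $(\nu,\nu^2)\in\R^2$. The distance from the $\nu'$-th label to the line through the origin and the $\nu$-th label is $\nu'|\nu-\nu'|/\sqrt{1+\nu^2}$. This is at least $1/\sqrt5$ for $\nu'\ne\nu$. We say that a point \emph{carries} a label if it is at distance less than $\frac15$ from it.

Let $x=(v,w)\in\R^2\times\R^2$. Define $g=(g_1,g_2)$ as a function of $v'=v(t-\Delta_1)$ and $w'=w(t-\Delta_2)$ by three rules.
\begin{itemize}
\item[R1)] If $v'$ carries $(a,b,j,i)$ with $i<a\,j!-1$, then $g_1=(a,b,j,i+1)$.
\item[R2)] If $w'$ carries $(a,b,j,i)$ with $i<b\,j!-1$, then $g_2=(a,b,j,i+1)$.
\item[R3)] If $v'$ carries $(a,b,j,a\,j!-1)$ and $w'$ carries $(a,b,j,b\,j!-1)$, then $g_1=g_2=(a,b,j+1,0)$.
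\end{itemize}
A component to which no rule applies is zero. To make $g$ smooth, multiply each output by one cutoff for each argument that its rule reads. The cutoff is smooth, takes values in $[0,1]$, equals one at the label read, and vanishes at distance $\frac15$ or more from it. The system is $\frac d{dt}\cD x_t=-\cD x_t$.

Suppose that $a\Delta_1=b\Delta_2$. Choose $\phi$ with $\cD\phi=0$ such that, at some small positive time, the arguments of $g$ are exactly the labels read by R3, with $j=1$. Whenever the label $(a,b,j,0)$ is produced, the two counters finish together after time $j!\,a\Delta_1$, and produce $(a,b,j+1,0)$. Infinitely many labels are visited, so the solution is unbounded.

Now let $\Delta_1/\Delta_2$ be irrational, and consider all solutions with $\|\phi\|\le H$. There is a common time $t_0$ after which $|\cD x_t|\le\frac15$, and these solutions are uniformly bounded up to $t_0$. So the labels carried up to time $t_0$ belong to a fixed finite set, with stages at most some $J$. Since $1/\sqrt5>\frac25$, after $t_0$ a component carries a label only if a rule outputs that label. In particular, only finitely many pairs $(a,b)$ ever occur.

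Fix such a pair, and put $A=\max\{a\Delta_1,b\Delta_2\}$. A \emph{birth} of stage $j$ is a time after $t_0$ at which R3 outputs $(a,b,j,0)$. Trace the component $v$ backward from a birth of stage $j+1$. Within time $A\,j!$ we reach either a birth of stage $j$ or a time not later than $t_0$. By induction, all births of stage $j$ lie in an interval starting at $t_0$, of length
\[
A\sum_{j'<j}j'!\le2A(j-1)!\,.
\]
For $j>J$, a birth of stage $j+1$ at time $t$ requires births of stage $j$ at both $t-j!\,a\Delta_1$ and $t-j!\,b\Delta_2$. Hence $j\,|a\Delta_1-b\Delta_2|\le2A$. Since $a\Delta_1\ne b\Delta_2$, this bounds $j$.

Therefore only finitely many labels are ever output, and no rule applies after a time that depends only on $H$ and the delays. The solutions are uniformly bounded, and after that time $x(t)=e^{-t}\cD\phi$. Finally, $g$ vanishes near zero, so the origin is locally exponentially stable. The system is thus 0-GAS. \hfill$\blacksquare$

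\section{Conclusions}

We have characterized the robustness of 0-GAS, ISS and 0-GES to small changes of the delays, for NFDEs in Hale's form with a nonlinear difference operator. Stability always persists under perturbations that respect the integer relations among the delays. It persists under all perturbations exactly when one lifted system is stable, and this is equivalent to the existence of a Lyapunov-Krasovskii functional for that system. The results concern constant discrete delays, those in the difference operator being bounded away from zero. Distributed delays, time-varying perturbations, and vanishing delays in the difference operator are not covered and remain to be studied.

\section*{References}
{\small\setlength{\parindent}{0pt}

Avellar, C.E., \& Hale, J.K. (1980). On the zeros of exponential polynomials. \emph{J. Math. Anal. Appl.}, 73, 434--452.

Bachmann, P., \& Mironchenko, A. (2026). Converse Lyapunov theorem for input-to-state stability of infinite-dimensional systems. arXiv:2611.12601.

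Chitour, Y., Gon\c calves Netto, F., \& Mazanti, G. (2025). Strong stability of linear functional equations with distributed delays. arXiv:2510.25581.

Chitour, Y., Mazanti, G., \& Sigalotti, M. (2016). Stability of non-autonomous difference equations with applications to transport and wave propagation on networks. \emph{Netw. Heterog. Media}, 11, 563--601.

Coron, J.-M., \& Nguyen, H.-M. (2015). Dissipative boundary conditions for nonlinear 1-D hyperbolic systems: sharp conditions through an approach via time-delay systems. \emph{SIAM J. Math. Anal.}, 47, 2220--2240.

Datko, R., Lagnese, J., \& Polis, M.P. (1986). An example on the effect of time delays in boundary feedback stabilization of wave equations. \emph{SIAM J. Control Optim.}, 24, 152--156.

Efimov, D., \& Fridman, E. (2020). Converse Lyapunov-Krasovskii theorem for ISS of neutral systems in Sobolev spaces. \emph{Automatica}, 118, 109042.

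Hale, J.K., \& Verduyn Lunel, S.M. (1993). \emph{Introduction to Functional Differential Equations}. Springer.

Joly, J.-L., M\'etivier, G., \& Rauch, J. (1993). Resonant one dimensional nonlinear geometric optics. \emph{J. Funct. Anal.}, 114, 106--231.

Karafyllis, I., \& Jiang, Z.-P. (2011). \emph{Stability and Stabilization of Nonlinear Systems}. Springer.

Katznelson, Y., \& Weiss, B. (1972). Commuting measure-preserving transformations. \emph{Israel J. Math.}, 12, 161--173.

Melvin, W.R. (1974). Stability properties of functional difference equations. \emph{J. Math. Anal. Appl.}, 48, 749--763.

Michiels, W., Vyhl\'idal, T., Z\'itek, P., Nijmeijer, H., \& Henrion, D. (2009). Strong stability of neutral equations with an arbitrary delay dependency structure. \emph{SIAM J. Control Optim.}, 48, 763--786.

Pepe, P., \& Karafyllis, I. (2013). Converse Lyapunov-Krasovskii theorems for systems described by neutral functional differential equations in Hale's form. \emph{Int. J. Control}, 86, 232--243. Short version: arXiv:1206.3504.

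Pepe, P., Karafyllis, I., \& Jiang, Z.-P. (2017). Lyapunov-Krasovskii characterization of the input-to-state stability for neutral systems in Hale's form. \emph{Systems Control Lett.}, 102, 48--56.

Silkowski, R.A. (1976). \emph{Star-Shaped Regions of Stability in Hereditary Systems}. Ph.D. thesis, Brown University.

Teel, A.R., Moreau, L., \& Ne\v si\'c, D. (2003). A unified framework for input-to-state stability in systems with two time scales. \emph{IEEE Trans. Automat. Control}, 48, 1526--1544.

}
\end{document}
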